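# Single-Photon Ultrastrong Photon-Pressure Coupling between two Harmonic Superconducting Circuits

Claude

*Autonomous unpublished manuscript*

Photon pressure between two superconducting circuits has been brought into the strong-coupling regime by sideband pumping. The single-photon coupling rate $g_0$ of these devices, however, remains hundreds of times below the low resonance frequency $\Omega_0$, and the Kerr effect of the junctions hides the nonlinearity of the interaction itself. Here, we show theoretically that a static three-junction circuit realizes the nonlinear photon-pressure Hamiltonian for any prescribed $g_0/\Omega_0$. Its intrinsic Kerr nonlinearity vanishes. When two ratios of circuit energies equal $3/8$ and $\sqrt{3/2}$, the leading distortions of its spectrum cancel as well, including those from counter-rotating terms. We prove that the full circuit then follows the ideal dynamics on a time scale of $(\omega_0/\Omega_0)^2$ low-frequency periods, where $\omega_0$ is the cavity frequency. We also derive a sharp limit on $g_0$ for all non-hysteretic Josephson circuits. Ordinary component values give a predicted $g_0=\Omega_0=2\pi\cdot100$ MHz, with a cavity anharmonicity within one percent of the pure photon-pressure value.

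## Introduction

An oscillator whose amplitude shifts the frequency of a cavity is described by [1]

$$\hat H_\mathrm{pp}=\hbar\omega_0\hat a^\dagger\hat a+\hbar\Omega_0\hat b^\dagger\hat b+\hbar g_0\hat a^\dagger\hat a(\hat b+\hat b^\dagger).\tag{1}$$

Most experiments pump the cavity, which enhances the interaction but also makes it linear. When $g_0$ is comparable to $\Omega_0$ and exceeds the cavity linewidth $\kappa$, a single photon displaces the oscillator by more than its zero-point amplitude, and the cavity acquires a resolved anharmonicity $2g_0^2/\Omega_0$. Photon blockade, multiple sidebands and cat states have been predicted in this single-photon ultrastrong-coupling regime [2–4].

An all-electrical version of Eq. (1) was proposed in Ref. [5] and first built in Ref. [6]. Bothner, Rodrigues and Steele reached pump-induced strong coupling in a device with $g_0\lesssim2\pi\cdot40$ kHz and $\Omega_0=2\pi\cdot391$ MHz [7]. A galvanic design raised $g_0/2\pi$ to 160 kHz, and to about 1 MHz at a noisier bias point [8]. With a transmon in place of the cavity, 11.9 MHz was measured [9]. In Refs. [7–9], $g_0/\Omega_0<3\cdot10^{-3}$, and at the reported operating points the junction anharmonicity far exceeds $2g_0^2/\Omega_0$.

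Proposals go further. Reference [5] estimates $g_0\sim\Omega_0$ from a linearized SQUID model, which omits the competing nonlinearities. Reference [10] includes them and reaches $g_0/\Omega_0$ of a few percent. Other schemes use mechanical beams in SQUIDs and transmons [11, 12], or obtain an effective ultrastrong coupling by modulation [13]. A large $g_0$ alone does not produce Eq. (1), however. Even a moving mirror shows corrections to it at large coupling [14, 15], and junctions add corrections of their own.

Here, we make these two kinds of correction cancel each other. We present a circuit in which $g_0/\Omega_0$ can be chosen freely, and in which the self-Kerr term, the cross-Kerr term and the term cubic in photon number are all absent through first order in $\Omega_0/\omega_0$. To our knowledge, no earlier device or proposal has this property. The work is analytical, and all numbers for the new circuit are predictions.

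## Results

### Concept and circuit

The circuit has two nodes and a ground. Each node is connected to ground by an inductor $L$, a capacitor $C_a$ and a junction of energy $E_J$, all in parallel. A large capacitor $C_b$ and a third junction $E_3$ connect the two nodes. Three static fluxes hold all junction phases at $\pm\pi/2$.

This network was studied by Richer et al. [16], who used its differential mode as a qubit. We exchange the roles of the modes and use the third junction as a compensator. The absence of a quartic term at phase $\pi/2$ is known from Refs. [10, 17–19], and opposing junction nonlinearities have been used to cancel Kerr terms in Ref. [20].

The common phase $x$ of the nodes forms the high-frequency (HF) mode and the differential phase $y$ the low-frequency (LF) mode, with

$$\omega_0=\frac1{\sqrt{LC_a}},\qquad \Omega_0=\frac{1}{\sqrt{L(C_a+2C_b)}}.$$

With $E_L=(\Phi_0/2\pi)^2/L$ and $s(y)=y-\sin y$, the exact potential is

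$$U=E_L(x^2+y^2)+2E_J(1-\cos x)\sin y+2E_Js(y)-E_3s(2y),\tag{2}$$

as derived in the Supplementary Material (SM), Sec. S1. At $y=0$ the HF mode is exactly harmonic.

We write $x=\alpha X$ and $y=\beta Y$, where $X=\hat a+\hat a^\dagger$, $Y=\hat b+\hat b^\dagger$, $\alpha^2=\hbar\omega_0/4E_L$ and $\beta^2=\hbar\Omega_0/4E_L$. The circuit is characterized by four numbers,

$$q=\frac{E_J}{E_L},\qquad\rho=\frac{E_3}{E_J},\qquad\epsilon=\frac{\Omega_0}{\omega_0},\qquad\lambda=\frac{g_0}{\Omega_0}.$$

The leading interaction in Eq. (2) is $E_Jx^2y=\hbar g_0X^2Y/2$, with

$$g_0=\frac q2\,\alpha\sqrt{\omega_0\Omega_0}.\tag{3}$$

Hence $\alpha^2=4\lambda^2\epsilon/q^2$. Any $\lambda$ is therefore compatible with small phase fluctuations if the two frequencies are well separated.

### The coupling limit of non-hysteretic circuits

To compare Eq. (3) with other designs, consider any network of capacitors, linear inductors and sinusoidal junctions at a stable equilibrium. Let junction $j$ have energy $E_j$, static phase $\theta_j$, and zero-point phase amplitudes $\alpha_j$ and $\beta_j$ in the HF and LF normal modes. As in energy-participation quantization [21], the cubic and quartic terms of the cosines give

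$$\hbar g_0=-\sum_jE_j\sin\theta_j\,\alpha_j^2\beta_j,\qquad\hbar\chi=\frac12\sum_jE_j\cos\theta_j\,\alpha_j^4,\tag{4}$$

where $\chi$ is the intrinsic Kerr coefficient of the HF mode.

In a conventional SQUID cavity, all $|\theta_j|\le\theta<\pi/2$. Then (SM Sec. S2)

$$\frac{g_0^2}{\Omega_0}\le p\,\chi\tan^2\theta,\tag{5}$$

where $p\le1$ is the fraction of the LF inductive energy stored in the junctions. Such a cavity cannot lose its Kerr effect without losing the coupling.

For arbitrary bias phases, we define a screening parameter $\eta$. It is the smallest number such that, for every displacement of the node phases, $\frac12\sum_jE_j\,\delta\theta_j^2$ is at most $\eta$ times the quadratic energy of the linear inductors. For $\eta\le1$ the potential is convex at every flux bias, and we call the circuit non-hysteretic. Every such circuit obeys

$$\frac{g_0^2}{\Omega_0}\le\eta^2\left(\frac{\alpha_\mathrm{max}^2\,\omega_0}{4}-2\chi\right),\qquad\alpha_\mathrm{max}=\max_j|\alpha_j|.\tag{6}$$

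Coupling limits have been discussed before for particular elements [17, 22]. Equation (6) holds for any topology and any number of junctions.

The bound is sharp. For $\rho=0$ and $q\le1$, our circuit has $\eta=q$ and $\chi=0$, so Eq. (3) gives equality. At given $\eta$, $\alpha_\mathrm{max}$ and frequencies, no non-hysteretic circuit with $\chi=0$ couples more strongly.

### From Kerr-free coupling to the ideal photon-pressure Hamiltonian

Even this optimal two-junction circuit deviates from Eq. (1). To quantify the deviation, let $N=n+\frac12$ and $M=m+\frac12$. Let $|n,m\rangle$ be the product of the HF Fock state $n$ and the LF Fock state $m$ displaced to $Y=-2\lambda N$. We denote by $\hat H$ the full Hamiltonian with the potential (2), without any rotating-wave approximation.

Fix $\lambda>0$, $q>0$, $\rho\geq0$, $n$ and $m$. We prove in SM Secs. S3 and S4 that there is a constant $C$ such that, for all $0<\epsilon<1$ and all times $t$,

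$$\left\|\left(e^{-i\hat Ht/\hbar}-e^{-iE_{nm}t/\hbar}\right)|n,m\rangle\right\|\le C\left(\epsilon+\epsilon^2\Omega_0|t|\right).\tag{7}$$

The energies are

$$\frac{E_{nm}}{\hbar\Omega_0}=\frac N\epsilon+M-\lambda^2N^2+\epsilon\,e_1,\tag{8}$$

$$e_1=-(3-8\rho)\lambda^2NM+\left[\frac2{q^2}-\frac43-\frac23(3-8\rho)\right]\lambda^4N^3+\frac{\lambda^4}{2q^2}N.\tag{9}$$

The first three terms of Eq. (8) are the ideal photon-pressure spectrum. The last term of Eq. (9) only shifts the cavity frequency. The terms in $NM$ and $N^3$ cannot be absorbed into any choice of parameters in Eq. (1), and they produce phase errors of order one after about $1/\epsilon$ LF periods.

The $NM$ term is a cross-Kerr shift,

$$\chi_{ab}=-(3-8\rho)\frac{g_0^2}{\omega_0}.$$

Of the factor 3, one unit comes from the counter-rotating part of $X^2Y$ and two come from the cubic LF nonlinearity of the main junctions. The third junction contributes with the opposite sign. In the $N^3$ term, these contributions compete with the $x^4y$ term of Eq. (2), whose weight at fixed $\lambda$ is set by $q$.

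Both unwanted terms vanish if and only if

$$\boxed{\;\frac{E_3}{E_J}=\frac38,\qquad\frac{E_J}{E_L}=\sqrt{\frac32}\;}\tag{10}$$

We call this the matched point. It does not depend on $\lambda$ or on the frequencies, and it applies to all levels at once.

At the matched point, the $|n,m\rangle$ and $E_{nm}$ are exactly the eigenstates and eigenvalues of

$$\hat H_\mathrm{id}=\hbar\left(\omega_0+\frac{g_0^4}{3\omega_0\Omega_0^2}\right)\hat N+\hbar\Omega_0\hat M+\hbar g_0\hat NY,$$

where $\hat N=\hat a^\dagger\hat a+\frac12$ and $\hat M=\hat b^\dagger\hat b+\frac12$. The static shift $\hat b\to\hat b-\lambda/2$ turns this into Eq. (1), up to a constant and a redefinition of the cavity frequency.

Equation (7) and the triangle inequality now give our main result. **For every $\lambda>0$ and every finite superposition $\psi$ of the states $|n,m\rangle$, the matched circuit satisfies**

$$\left\|\left(e^{-i\hat Ht/\hbar}-e^{-i\hat H_\mathrm{id}t/\hbar}\right)\psi\right\|\le C_{\lambda,\psi}\left(\epsilon+\epsilon^2\Omega_0|t|\right)\tag{11}$$

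**for all $0<\epsilon<1$ and all $t$.** Matching thus extends the time scale on which Eq. (1) is valid by a factor of order $\omega_0/\Omega_0$. The $|n,m\rangle$ form an $\epsilon$-independent basis and both evolutions are unitary. The error therefore also tends to zero for any other fixed state, such as a coherent state, when $\epsilon\to0$ and $\epsilon^2\Omega_0t\to0$.

The matched circuit has $g_0^2=\frac38\alpha^2\omega_0\Omega_0$ and $\chi=0$. This is $3/2$ times the largest value allowed by Eq. (6), so the circuit lies outside the non-hysteretic class. Its operating point is nevertheless the unique global minimum of the potential (SM Sec. S5).

### Two designs in the single-photon ultrastrong-coupling regime

The remaining distortions are of second order in $\epsilon$, and we calculate them in SM Sec. S4. Including them in $E_{nm}$, the cavity anharmonicity and the cross-Kerr shift at the matched point are

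$$\frac{E_{20}-2E_{10}+E_{00}}\hbar=-\frac{2g_0^2}{\Omega_0}\left[1-\epsilon^2\left(\frac{129}2\lambda^4+\frac76\lambda^2+\frac18\right)+O(\epsilon^3)\right],\tag{12}$$

$$\chi_{ab}=\frac{E_{11}-E_{10}-E_{01}+E_{00}}\hbar=\Omega_0\left[\frac{14}3\lambda^4\epsilon^2+O(\epsilon^3)\right].\tag{13}$$

The table lists two matched designs. Design A keeps both resonance frequencies of Ref. [7]. Design B reaches $g_0=\Omega_0$ with a capacitor similar to the 620 pF used there. The last three rows give the leading terms of the expansion in $\epsilon$.

| | Design A | Design B |
|---|---|---|
| $\omega_0/2\pi$ | 5.844 GHz | 10 GHz |
| $\Omega_0/2\pi$ | 391 MHz | 100 MHz |
| $L$ | 4.99 nH | 1.74 nH |
| $C_a$ | 149 fF | 145 fF |
| $C_b$ | 16.5 pF | 726 pF |
| $E_J/h$ | 40.1 GHz | 114.8 GHz |
| $E_3/h$ | 15.0 GHz | 43.1 GHz |
| $\alpha$ | 0.21 | 0.16 |
| $g_0/2\pi$ | 195.5 MHz | 100 MHz |
| $g_0/\Omega_0$ | 1/2 | 1 |
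| Photon-pressure anharmonicity $(2g_0^2/\Omega_0)/2\pi$ | 195.5 MHz | 200 MHz |
| Relative correction in Eq. (12) | 2.0% | 0.66% |
| $\chi_{ab}/2\pi$ without the third junction | −19.6 MHz | −3.0 MHz |
| $\chi_{ab}/2\pi$ at the matched point | 0.51 MHz | 0.047 MHz |

The predicted coupling of design A is about 5000 times that of Ref. [7], and 16 times that of the transmon device in Ref. [9]. In Ref. [7], the photon-pressure anharmonicity is at most about 8 Hz, against a Kerr shift of several kHz. Here, photon pressure accounts for almost all of the cavity's anharmonicity.

The flux responsivity per loop is 11 GHz$/\Phi_0$ for design A and 19 GHz$/\Phi_0$ for design B (SM Sec. S6). The device of Ref. [9] operated at 26 GHz$/\Phi_0$ with a linewidth of 677 kHz. If that linewidth were reproduced, both designs would have $g_0/\kappa>100$.

## Discussion

We have shown that three junctions and two inductors suffice to realize photon pressure at any ratio $g_0/\Omega_0$, without a pump and without an intrinsic cavity Kerr effect. Two fixed energy ratios remove all first-order distortions of the spectrum. Without its third junction, the same circuit attains the general coupling limit of non-hysteretic circuits.

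Equations (5)–(7) and (11) are proven for lossless lumped circuits with linear inductors and sinusoidal junctions. We have not evaluated the constant in Eq. (11), which depends on the coupling and the state. The accuracies quoted for the two designs are therefore perturbative values and not certified bounds. Junction harmonics, stray inductance and the distributed modes of a large capacitor lie outside the model and would have to be included in a layout. The effects of parameter spread are estimated in SM Sec. S6.

The circuit would allow the predictions of Refs. [2–4] to be tested without a competing junction nonlinearity. For example, under Eq. (1) with $\lambda=1/2$, one LF period applies the phase $e^{i\pi n^2/2}$ to the cavity and turns a coherent state into a cat state [4]. Small self-Kerr and cross-Kerr terms are also what modular quadrature measurements for Gottesman–Kitaev–Preskill codes require [10].

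---

# Supplementary Material

## S1. Circuit model

Let $\varphi_1$ and $\varphi_2$ be the node phases, and include the junction capacitances in $C_a$ and $C_b$. We choose the three loop fluxes such that

$$U=\frac{E_L}2\left[(\varphi_1+f)^2+(\varphi_2-f)^2\right]-E_J\cos\varphi_1-E_J\cos\varphi_2-E_3\cos\left(\varphi_1-\varphi_2-\frac\pi2\right),$$

with $f=\pi/2+(E_J-E_3)/E_L$. Substituting $\varphi_1=-\pi/2+x+y$ and $\varphi_2=\pi/2+x-y$ gives, up to a constant,

$$U=E_L(x^2+y^2)+2(E_J-E_3)y-2E_J\cos x\sin y+E_3\sin2y.$$

This is Eq. (2). The kinetic energy is $(\Phi_0/2\pi)^2[C_a\dot x^2+(C_a+2C_b)\dot y^2]$. The junction terms in Eq. (2) start at third order, so $x$ and $y$ are the normal modes, with the frequencies and zero-point amplitudes given in the main text.

Using $\hbar g_0=2E_J\alpha^2\beta$, the scaled Hamiltonian $\hat h=\hat H/\hbar\Omega_0$ is

$$\hat h=\frac{\hat N}\epsilon+\hat M+\frac{\lambda}{\alpha^2\beta}\left[(1-\cos\alpha X)\sin\beta Y+s(\beta Y)-\frac\rho2s(2\beta Y)\right],\tag{S1}$$

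where

$$\alpha^2=u\epsilon,\qquad\beta^2=u\epsilon^2,\qquad u=4\lambda^2/q^2.$$

The bracket is a linear function plus a bounded one. Hence $\hat h$ is self-adjoint on the domain of the two-mode harmonic oscillator.

## S2. Bounds on the single-photon coupling rate

We set $\hbar=1$ in this section. For a displacement $\boldsymbol\varphi$ from equilibrium, a general circuit has the potential

$$\tfrac12\boldsymbol\varphi^TK\boldsymbol\varphi+\text{linear terms}-\sum_jE_j\cos(\theta_j+\mathbf v_j\cdot\boldsymbol\varphi),\qquad K\ge0.$$

Its Hessian is $\mathcal H=K+\sum_jE_jc_j\mathbf v_j\mathbf v_j^T$, with $c_j=\cos\theta_j$. Write $\boldsymbol\varphi=\mathbf z_aX+\mathbf z_bY+\dots$ in normal modes. Then $\alpha_j=\mathbf v_j\cdot\mathbf z_a$, $\beta_j=\mathbf v_j\cdot\mathbf z_b$, and

$$\mathbf z_a^T\mathcal H\mathbf z_a=\frac{\omega_0}2,\qquad\mathbf z_b^T\mathcal H\mathbf z_b=\frac{\Omega_0}2.\tag{S2}$$

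Equation (4) follows by identifying the terms $g_0X^2Y/2$ and $-\chi\,\hat a^{\dagger2}\hat a^2/2$ in the expansion of the cosines.

### SQUID cavities

If $|\theta_j|\le\theta<\pi/2$, then $|\sin\theta_j|\le c_j\tan\theta$. The Cauchy–Schwarz inequality gives

$$g_0^2\le\tan^2\theta\,\Big(\sum_jE_jc_j\alpha_j^4\Big)\Big(\sum_jE_jc_j\beta_j^2\Big)=\tan^2\theta\cdot2\chi\cdot\frac{p\,\Omega_0}2.$$

Here $p=2\sum_jE_jc_j\beta_j^2/\Omega_0$, which is at most 1 by Eq. (S2) and $K\ge0$. This proves Eq. (5).

### Non-hysteretic circuits

By the definition of $\eta$, we have $\sum_jE_j\mathbf v_j\mathbf v_j^T\le\eta K$. For $\eta\le1$ the weights $D_j=E_j(\eta^{-1}+c_j)$ are non-negative, and $\mathcal H\ge\sum_jD_j\mathbf v_j\mathbf v_j^T$. Equation (S2) then yields

$$\sum_jD_j\alpha_j^2\le\frac{\omega_0}2,\qquad\sum_jD_j\beta_j^2\le\frac{\Omega_0}2.$$

Moreover,

$$\sin^2\theta_j\le1-\eta^2c_j^2=\eta^2(\eta^{-1}+c_j)(\eta^{-1}-c_j).$$

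Applying Cauchy–Schwarz to Eq. (4), we obtain

$$g_0^2\le\eta^2\Big(\sum_jD_j\beta_j^2\Big)\Big(\sum_j(D_j-2E_jc_j)\alpha_j^4\Big)\le\eta^2\,\frac{\Omega_0}2\left(\frac{\alpha_\mathrm{max}^2\omega_0}2-4\chi\right).$$

This proves Eq. (6).

For the circuit of Sec. S1, the junction phase displacements are $x+y$, $x-y$ and $2y$. The two quadratic forms that define $\eta$ are therefore $E_Jx^2+(E_J+2E_3)y^2$ and $E_L(x^2+y^2)$. This gives $\eta=q(1+2\rho)$ and $\alpha_\mathrm{max}=\alpha$.

## S3. Dynamics of the full circuit

### Expansion of the Hamiltonian

At fixed $\lambda$, $q$ and $\rho$, Eq. (S1) expands as $\hat h=\hat N/\epsilon+\sum_{k\ge0}\epsilon^kh_k$. With $c=\lambda(1-4\rho)/6$,

$$h_0=\hat M+\frac\lambda2X^2Y,\qquad h_1=-\frac{\lambda u}{24}X^4Y+cY^3,\qquad h_2=\frac{\lambda u^2}{720}X^6Y-\frac{\lambda u}{12}X^2Y^3.\tag{S3}$$

For real arguments, each Taylor remainder of the sine or cosine is bounded by the modulus of the first omitted term. The remainder of $\hat h$ after order $\epsilon^\ell$ is therefore a function of $X$ and $Y$ that, for $\epsilon<1$, is bounded by $\epsilon^{\ell+1}$ times a fixed polynomial.

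### Approximate eigenstates

Fix $n$ and $m$. Let $\mathcal D$ be the space of finite linear combinations of products of an arbitrary HF Fock state and an arbitrary LF Fock state displaced to $Y=-2\lambda N$. All polynomials in the ladder operators map $\mathcal D$ into itself. Let $\Pi$ project onto HF photon number $n$.

We seek formal series $\sum_k\epsilon^k\psi_k$ and $N/\epsilon+\sum_k\epsilon^ke_k$ that solve the eigenvalue equation, with $\psi_0=|n,m\rangle$ and $\psi_k\in\mathcal D$. At order $\epsilon^k$ the equation reads

$$(\hat N-N)\psi_{k+1}+\sum_{j=0}^k(h_j-e_j)\psi_{k-j}=0.\tag{S4}$$

On the range of $\Pi$, the operator $\Pi h_0\Pi=\hat M+\lambda NY$ is a displaced oscillator with non-degenerate levels. For $k=0$, the $\Pi$ component of Eq. (S4) holds with $e_0=M-\lambda^2N^2$, and the complementary component determines $(1-\Pi)\psi_1$.

For $k\ge1$, suppose that all lower orders and $(1-\Pi)\psi_k$ are known. The $\Pi$ component has the form

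$$(\Pi h_0\Pi-e_0)\Pi\psi_k=e_k\psi_0+\text{a known vector in }\Pi\mathcal D.$$

Exactly one value of $e_k$ makes the right side orthogonal to $\psi_0$. Dividing by the nonzero level differences then gives $\Pi\psi_k\in\mathcal D$. The complementary component determines $(1-\Pi)\psi_{k+1}\in\mathcal D$. By induction, the series exist to all orders.

### Error bound

Truncate the series to

$$\Psi=\sum_{k=0}^\ell\epsilon^k\psi_k+\epsilon^{\ell+1}(1-\Pi)\psi_{\ell+1},\qquad \bar e=\frac N\epsilon+\sum_{k=0}^\ell\epsilon^ke_k.$$

In $(\hat h-\bar e)\Psi$, all orders through $\epsilon^\ell$ cancel. Each $\psi_k$ is an $\epsilon$-independent polynomial times a Gaussian, so it has finite norm after multiplication by any polynomial. Together with the remainder estimate above, this gives

$$\|(\hat h-\bar e)\Psi\|\le C_1\epsilon^{\ell+1},\qquad\|\Psi-\psi_0\|\le C_2\epsilon.$$

With $\tau=\Omega_0t$, Duhamel's formula gives $\|(e^{-i\hat h\tau}-e^{-i\bar e\tau})\Psi\|\le|\tau|\,\|(\hat h-\bar e)\Psi\|$. Hence

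$$\left\|(e^{-i\hat h\tau}-e^{-i\bar e\tau})\psi_0\right\|\le2C_2\epsilon+C_1\epsilon^{\ell+1}|\tau|.\tag{S5}$$

For $\ell=1$ this is Eq. (7). For $\ell=2$ it gives the second-order energies the same dynamical meaning. The argument requires neither convergence of the series nor a non-resonance condition on $\omega_0/\Omega_0$.

## S4. Energy levels

### Removing the counter-rotating terms

With $P=i(\hat a^\dagger-\hat a)$ and $w=\sqrt{1+2\lambda\epsilon Y}$,

$$\frac{\hat N}\epsilon+\frac\lambda2X^2Y=\frac{P^2+w^2X^2}{4\epsilon}.$$

We conjugate $\hat h$ with the squeezing operator $S=\exp[\frac14\ln w\,(\hat a^2-\hat a^{\dagger2})]$, in the spirit of the instantaneous-mode description of a moving mirror [14]. We use $S=1+O(\epsilon)$ only as a formal power series with polynomial coefficients. It maps formal solutions of the eigenvalue equation to formal solutions with the same $e_k$.

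The conjugation turns the expression above into $\hat Nw/\epsilon$ and replaces $X$ by $X/\sqrt w$. In $\hat M=-\partial_Y^2+Y^2/4$, it replaces $\partial_Y$ by $\partial_Y+\frac{\lambda\epsilon}{4w^2}(\hat a^2-\hat a^{\dagger2})$.

All terms that change $n$ are now $O(\epsilon)$. The HF level spacing is $1/\epsilon$, so they first affect the energy at order $\epsilon^3$. Through second order we may therefore project onto $|n\rangle$, using

$$\langle X^2\rangle=2N,\qquad\langle X^4\rangle=6\left(N^2+\tfrac14\right),\qquad\langle X^6\rangle=20N^3+25N,$$

$$\langle(\hat a^2-\hat a^{\dagger2})^2\rangle=-2\left(N^2+\tfrac34\right).$$

The projected Hamiltonian is $N/\epsilon+\hat M+\lambda NY+\epsilon W_1+\epsilon^2W_2$, with

$$W_1=-\frac{\lambda^2}2NY^2-\frac{\lambda u}4\left(N^2+\tfrac14\right)Y+cY^3,$$

$$W_2=\left(\frac{\lambda^3}2-\frac{\lambda u}6\right)NY^3+\frac{\lambda^2u}2\left(N^2+\tfrac14\right)Y^2+\frac{\lambda u^2}{144}(4N^3+5N)Y+\frac{\lambda^2}8\left(N^2+\tfrac34\right).$$

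### First order

In the state $|n,m\rangle$,

$$\langle Y\rangle=-2\lambda N,\qquad\langle Y^2\rangle=4\lambda^2N^2+2M,\qquad\langle Y^3\rangle=-8\lambda^3N^3-12\lambda NM.$$

Therefore

$$e_1=\langle W_1\rangle=-(\lambda^2+12\lambda c)NM+\left(\frac{\lambda^2u}2-2\lambda^4-8\lambda^3c\right)N^3+\frac{\lambda^2u}8N.$$

Inserting $c$ and $u$ gives Eq. (9). The $NM$ coefficient vanishes only for $\rho=3/8$, and the $N^3$ coefficient then vanishes only for $q^2=3/2$. This proves Eq. (10).

### Second order at the matched point

At the matched point, $u=8\lambda^2/3$ and $c=-\lambda/12$. In terms of $z=Y+2\lambda N$,

$$W_1=\frac{\lambda^4}3N+Fz+cz^3,\qquad F=\frac{\lambda^3}6(2N^2-1).$$

Second-order perturbation theory for a harmonic oscillator with the perturbation $Fz+cz^3$ contributes

$$-F^2-12FcM-c^2\left(30M^2+\tfrac72\right).$$

The remaining contribution is

$$\langle W_2\rangle=\frac{\lambda^6}{81}(364N^4+68N^2)+\lambda^4\left(2N^2+\tfrac23\right)M+\frac{\lambda^2}8\left(N^2+\tfrac34\right).$$

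Their sum is

$$e_2=\lambda^6\left(\frac{355N^4+77N^2}{81}-\frac1{36}\right)+\lambda^4\left(\frac73N^2+\frac12\right)M+\lambda^2\left(\frac{N^2}8-\frac{5M^2}{24}+\frac5{72}\right).\tag{S6}$$

Finite differences in $n$ and $m$ give Eqs. (12) and (13).

As an independent check, ordinary perturbation theory in $\frac\lambda2X^2Y+\epsilon cY^3$ gives the ground-state shift at order $\lambda^2$,

$$-\left(\frac\lambda2+3\epsilon c\right)^2-\frac{\lambda^2/2}{2/\epsilon+1}-2\epsilon^2c^2.$$

For $c=-\lambda/12$ this equals $-\lambda^2/4+7\lambda^2\epsilon^2/144+O(\epsilon^3)$. It agrees with the $\lambda^2$ terms of Eqs. (8), (9) and (S6) at $N=M=\frac12$.

## S5. Global stability of the matched point

For $\rho=3/8$ and $q=\sqrt{3/2}$, Eq. (2) reads

$$\frac U{E_L}=\left[x^2+2q(1-\cos x)\sin y\right]+\left[y^2+qR(y)\right],\qquad R(y)=2s(y)-\tfrac38s(2y).$$

The function $R$ is odd, and $R'(y)=\frac12(1-\cos y)(1-3\cos y)$. We first show that $|R(y)|\le0.66y^2$, for which it suffices to take $y>0$.

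For the lower bound, $R'\ge-\min(y^2/2,\,1/6)\ge-y/\sqrt{12}$, so $R\ge-0.15y^2$. For the upper bound there are three ranges:

- For $y\le\arccos\frac13\approx1.231$, we have $R'\le0$ and hence $R\le0$.
- From there to $\pi/2$, we have $R'\le\frac12$ and hence $R\le0.17<0.66y^2$.
- Beyond $\pi/2$, we have $R'\le4$ and hence $R\le4(y-1.52)\le y^2/1.52<0.66y^2$.

The second bracket in $U$ is therefore at least $0.19y^2$.

The first bracket is non-negative unless $q\sin y<-1$, which requires $y^2>0.91$. In that case the second bracket exceeds $0.17$, while the first is at least $x^2-2q(1-\cos x)$. This last expression is positive for $x^2\ge6$. For $x^2\le6$, the inequality $1-\cos x\le x^2/2-x^4/30$ bounds it below by

$$-(q-1)x^2+\frac{q}{15}x^4\ge-\frac{15(q-1)^2}{4q}>-0.16.$$

Thus $U>0$ whenever $y\ne0$. Since $U(x,0)=E_Lx^2$, the origin is the unique global minimum.

## S6. Sensitivity to imperfections

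The following are leading-order estimates around the matched point.

**Junction ratio.** By Eq. (9), a relative error in $E_3/E_J$ restores the same fraction of the uncompensated cross-Kerr shift. An error of 2% gives 60 kHz in design B.

**Junction asymmetry.** Suppose the main junctions have energies $E_J(1\pm d)$ and the fluxes are retuned to keep their phases at $\pm\pi/2$. The potential gains the term $dE_J(x^3/3+xy^2)$. At second order, the $x^3$ part adds $-\frac{10}3d^2E_J^2\alpha^6N^2/\hbar\omega_0$ to the energy. This is a fraction $5d^2/6$ of the photon-pressure term, or $3\cdot10^{-4}$ for $d=2\%$.

**Bias error.** If the phases of the main junctions deviate from $\pm\pi/2$ by at most $\delta$, Eq. (4) gives $|\chi|\le E_J\alpha^4\delta/\hbar$. This is a fraction $\delta/2q\approx0.4\,\delta$ of $2g_0^2/\Omega_0$.

**Flux noise.** The junctions have no linear stiffness at the operating point. A flux change $\delta\Phi$ in one inductor–junction loop therefore shifts $y$ by $\pi\,\delta\Phi/\Phi_0$ in magnitude. The HF frequency depends on $y$ as $\omega_0\sqrt{1+q\sin y}$, so $|\partial\omega_0/\partial\Phi|=\pi q\omega_0/2\Phi_0\approx1.92\,\omega_0/\Phi_0$.

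## References

1. M. Aspelmeyer, T. J. Kippenberg and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
2. P. Rabl, Phys. Rev. Lett. **107**, 063601 (2011).
3. A. Nunnenkamp, K. Børkje and S. M. Girvin, Phys. Rev. Lett. **107**, 063602 (2011).
4. S. Bose, K. Jacobs and P. L. Knight, Phys. Rev. A **56**, 4175 (1997).
5. J. R. Johansson, G. Johansson and F. Nori, *Optomechanical-like coupling between superconducting resonators*, arXiv:1403.4341.
6. C. Eichler and J. R. Petta, Phys. Rev. Lett. **120**, 227702 (2018).
7. D. Bothner, I. C. Rodrigues and G. A. Steele, *Photon-pressure strong-coupling between two superconducting circuits*, arXiv:1911.01262.
8. I. C. Rodrigues, D. Bothner and G. A. Steele, *Cooling photon-pressure circuits into the quantum regime*, arXiv:2010.07975.
9. C. A. Potts, R. C. Dekker, S. Deve, E. W. Strijbis and G. A. Steele, *Strong intrinsic longitudinal coupling in circuit quantum electrodynamics*, arXiv:2407.02024.
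10. D. J. Weigand and B. M. Terhal, *Realizing modular quadrature measurements via a tunable photon-pressure coupling in circuit-QED*, arXiv:1909.10075.
11. O. Shevchuk, G. A. Steele and Ya. M. Blanter, *Strong and tunable couplings in flux-mediated optomechanics*, arXiv:1611.03842.
12. M. Kounalakis, Ya. M. Blanter and G. A. Steele, *Flux-mediated optomechanics with a transmon qubit in the single-photon ultrastrong-coupling regime*, arXiv:1911.05550.
13. J.-Q. Liao, C. K. Law, L.-M. Kuang and F. Nori, *Enhancement of mechanical effects of single photons in modulated two-mode optomechanics*, arXiv:1507.03660.
14. C. K. Law, Phys. Rev. A **51**, 2537 (1995).
15. K. Sala and T. Tufarelli, *Exploring corrections to the optomechanical Hamiltonian*, arXiv:1711.06688.
16. S. Richer, N. Maleeva, S. T. Skacel, I. M. Pop and D. DiVincenzo, *Inductively shunted transmon qubit with tunable transverse and longitudinal coupling*, arXiv:1708.04917.
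17. A. B. Zorin, *Josephson traveling-wave parametric amplifier with three-wave mixing*, arXiv:1602.02650.
18. R. Lescanne et al., Nat. Phys. **16**, 509 (2020).
19. A. Maiti et al., *A linear quantum coupler for clean bosonic control*, arXiv:2501.18025.
20. Y. Ye, K. Peng, M. Naghiloo, G. Cunningham and K. P. O'Brien, Phys. Rev. Lett. **127**, 050502 (2021).
21. Z. K. Minev et al., npj Quantum Inf. **7**, 131 (2021).
22. B. Abdo, A. Kamal and M. H. Devoret, *Non-degenerate, three-wave mixing with the Josephson ring modulator*, arXiv:1208.3142.
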